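\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\Jac}{\mathcal J_{\mathcal F,\mathcal G}}
\newcommand{\CC}{(\mathbb C^2,0)}
\newcommand{\un}{\underline n}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Jacobian curve of two foliations via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Corral's decomposition theorem for the jacobian
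curve of two non-dicritical generalized curve foliations. On the resolution
of their separatrices, the foliations define two line subbundles of the
logarithmic cotangent bundle. The divisor along which these coincide cuts
each exceptional component at the zeros of a $1$-form whose residues are
differences of Camacho-Sad indices. The decomposition, with exact
multiplicities, is read from the connected components of that divisor.
Singular separatrices need no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}

The critical locus $df\wedge dg=0$ of a pair $f,g\in\mathbb C\{x,y\}$ is
known as its \emph{jacobian curve}. If $g$ is a generic linear form, it is a
polar curve of $f=0$, and its branches fall into packets according to their
contact with $f=0$ (see \cite{KL,Mer,Gar}). For arbitrary $g$, Kuo and
Parusi\'nski \cite{KP} attached a rational function to each bar of the tree
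of Puiseux series of $fg$, and showed that it governs the jacobian curve
unless it vanishes identically. Michel \cite{Mic} treated pairs of functions
on a normal surface by topological methods.

Two foliations $\cF$ and $\cG$ in $\CC$, with equations $\omega=0$ and
$\eta=0$, also have a jacobian curve $\Jac$, namely
$$\omega\wedge\eta=0.$$
The polar case was studied by Rouill\'e \cite{Rou} and Corral \cite{Cor03}.
For two non-dicritical generalized curve foliations with no common
separatrix, Corral \cite[Theorem 6.4]{Cor} decomposed $\Jac$ into packets
indexed by the bifurcation divisors on which the Camacho-Sad indices of $\cF$
and $\cG$ differ. Her proof first assumes that the separatrices are smooth.
It replaces the foliations by logarithmic models, compares weighted initial
forms, computes the jacobian of the models, and follows the indices along
chains of blow-ups. A ramification then gives the general case.

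\medskip
Our purpose is to prove this theorem (Theorem~\ref{th:main} below) without
any of those steps. We work on the resolution of the separatrices, and
consider the divisor $W$ where the two foliations are tangent \emph{in the
logarithmic sense}. It is the strict transform of $\Jac$ plus some
exceptional components. A two-line computation shows that, on an exceptional
component $E$, the equation of $W$ becomes a logarithmic $1$-form $\Theta_E$
whose residues are the differences of the indices. Hence $E\subset W$ exactly
when the indices agree along $E$, and
$$W\cdot E=\val(E)-2,$$
where $\val(E)$ is the valence of $E$ in the dual graph. The packets are
unions of connected components of $W$, and we get their multiplicities by
intersecting with the pull-back of a generic line. Besides the elementary
theory of plane curves, the only result used is that a generalized curve
foliation is desingularized together with its separatrices \cite{CLS}.

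Several ingredients come from earlier work. In a coordinate, $\Theta_E$ is
the rational function of \cite{KP} and \cite{Cor} multiplied by $dz$, and the
notions of collinearity and cover are taken from those papers. Tangency
divisors and logarithmic forms are standard tools for foliations on surfaces
(see \cite{Bru}). The idea of locating a polar curve by applying adjunction
to a $2$-form on a resolution is used by Belotto da Silva, Fantini and Pichon
\cite{BFP}, and by Cherik \cite{Che}, who deduces Michel's theorem from it.
Formula~\eqref{eq:mult} is of the same kind as the formulas in
\cite{Mic,BFP,Che}. The contribution here is to identify the collinear locus
with $W$ and to derive the whole decomposition from this.

Section~\ref{sec:inv} fixes notation. The divisor $W$ is constructed in
section~\ref{sec:log} and related to collinearity in section~\ref{sec:col}.
The theorem is proved in section~\ref{sec:jac}. In section~\ref{sec:cases} we
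recover the multiplicity formulas of \cite{Cor} for smooth separatrices and
give an example. The appendix only checks that our definitions agree with
those of \cite{Cor}, which are phrased through a ramification.

\section{Local invariants}\label{sec:inv}

Throughout, $\cF$ and $\cG$ are non-dicritical generalized curve foliations
in $\CC$: in their reductions of singularities all exceptional components are
invariant and there is no saddle-node. They are defined by $1$-forms $\omega$
and $\eta$ with at most an isolated zero. Their curves of separatrices $C$
and $D$ have reduced equations $f=0$ and $g=0$, and are assumed to have no
common branch. In particular $\omega\wedge\eta\not\equiv0$. Branches of
$\Jac$ are always counted with their multiplicities, and $\nu_0$ denotes the
multiplicity of a curve at the origin.

Put $Z=C\cup D=\bigcup_i Z_i$, with $Z_i$ irreducible. Let $\pi:X\to\CC$ be
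the minimal embedded resolution of $Z$, or the blow-up of the origin if $Z$
already has normal crossings. We write $H$ for the reduced curve
$\pi^{-1}(Z)$ and $\tilde\gamma$ for the strict transform of a curve
$\gamma$. The components of $\pi^{-1}(0)$ will be called \emph{divisors}.

\subsection{Foliations}
Suppose that $E=(u=0)$ is invariant by a foliation, given in coordinates
$(u,z)$ centered at $P$ by $p\,du+uq\,dz$ with $u\nmid p$. Its
\emph{Camacho-Sad index} \cite{CS} along $E$ at $P$ is
\begin{equation}\label{eq:CS}
\cI_P=-\Res_{z=0}\frac{q(0,z)}{p(0,z)}\,dz .
\end{equation}

By \cite[Theorem 2]{CLS}, the minimal embedded resolution of the separatrices
of a non-dicritical generalized curve foliation is a reduction of
singularities of the foliation. A simple singularity with two non-zero
eigenvalues has exactly two separatrices, which are smooth and transversal.
Blowing up such a point, or a regular point, produces an invariant divisor
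and only singularities of the same kind. We therefore have:
\begin{itemize}
\item[(F)] Every divisor is invariant by the strict transform $\pi^*\cF$. The
singular points of $\pi^*\cF$ are the crossings of $\pi^{-1}(C)$, and both
eigenvalues are non-zero at each of them. The same holds for $\cG$ and $D$.
\end{itemize}

\subsection{Dual graph and coincidences}
The dual graph $G(Z)$ is a tree with one vertex for each divisor and one
arrow for each $Z_i$. It is rooted at the divisor $E^1$ of the first blow-up,
and this orders the divisors. Let $S_E$ be the set of points where $E$ meets
the other components of $H$, and let $\val(E)=\sharp S_E$. Put
$b_E=\val(E)-1$ for $E\neq E^1$, and $b_{E^1}=\val(E^1)$. We call $E$ a
\emph{bifurcation} divisor if $b_E\ge2$ and a \emph{terminal} divisor if
$b_E=0$. A \emph{dead arc} is a path from a bifurcation divisor to a terminal
one containing no other bifurcation divisor.

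The \emph{geodesic} of a branch $\gamma$ is the path from $E^1$ to the
smallest divisor that meets $\tilde\gamma$. If $E$ is on this path, we say
that $\gamma$ \emph{leaves $E$ at} the point where $E$ meets the next divisor
of the path, or at $\tilde\gamma\cap E$ if $E$ is the last one. Let $I_E$ be
the set of $i$ such that $E$ is on the geodesic of $Z_i$. The points at which
these $Z_i$ leave $E$ are the \emph{exits} of $E$. For $E\ne E^1$, the
\emph{entry} of $E$ is the point where it meets the preceding divisor.

Choose coordinates with $x=0$ transversal to $Z$ and to $\Jac$. The
\emph{coincidence} $\cC(\gamma,\delta)$ of two branches is the largest order
in $x$ of the difference between a Puiseux series of $\gamma$ and one of
$\delta$. It satisfies the ultrametric inequality. An \emph{$E$-curvette} is
the image by $\pi$ of a smooth germ transversal to $E$ at a point outside
$S_E$. Let $m(E)$ be its multiplicity, and let $v(E)$ be the coincidence of
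two $E$-curvettes through different points. If $v(E)$ is the last
characteristic exponent of an $E$-curvette, let $n_E$ be the denominator in
its last Puiseux pair; otherwise let $n_E=1$. Put $\un_E=m(E)/n_E$.

We need three classical facts on plane curves (see \cite{Wal} and
\cite[Chapter 6]{FJ}).
\begin{itemize}
\item[(G1)] Let $i\in I_E$ and let $\gamma$ be a branch. Then
$\cC(\gamma,Z_i)\ge v(E)$ if and only if $E$ is on the geodesic of $\gamma$.
The inequality is strict if and only if, in addition, $\gamma$ and $Z_i$
leave $E$ at the same point.
\item[(G2)] If $E$ is a bifurcation divisor, at most one point of $S_E$ is
neither its entry nor an exit. Such a point exists exactly when $E$ belongs
to a dead arc, and it is the point where $E$ meets the rest of the arc. The
terminal divisor $F$ of the arc has $m(F)=\un_E$.
\item[(G3)] The cycle $M=\sum_E m(E)E$ satisfies
$M\cdot\tilde\gamma=\nu_0(\gamma)$ for every curve $\gamma$, and
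$M\cdot E=0$ for $E\neq E^1$.
\end{itemize}
Fact (G1) expresses that $v$ increases strictly along geodesics and that, on
a common resolution, the coincidence of two branches is the value of $v$
where their geodesics part. Fact (G3) is the projection formula for a generic
line $L$, whose total transform is $M+\tilde L$.

\section{Logarithmic forms}\label{sec:log}

Let $P$ be a point of a divisor $E$. Take coordinates $(u,z)$ centered at $P$
with $E=(u=0)$ and $H=(uw=0)$, where $w=z$ if $P\in S_E$ and $w=1$ otherwise.
Then $du/u$ and $dz/w$ form a local basis of the bundle $\Omega^1_X(\log H)$.

\begin{Lemma}\label{lem:local}
Near $P$, the foliation $\pi^*\cF$ is defined by a form
$$\alpha=\frac{du}{u}+A\,\frac{dz}{w},\qquad A\text{ holomorphic},$$
which outside $\pi^{-1}(0)$ is a unit times $\pi^*(\omega/f)$. The index
$\cI_P(\pi^*\cF,E)$ equals $-\Res_{z=0}A(0,z)\,dz/w$, and it is non-zero
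exactly when $P$ is a crossing of $\pi^{-1}(C)$.
\end{Lemma}

\begin{proof}
We use (F). If $P$ is a smooth point of $\pi^{-1}(C)$, then $\pi^*\cF$ is
regular at $P$ with leaf $E$, so it is generated by a form $du+uq\,dz$.
Otherwise $w=z$, both axes are invariant and both eigenvalues are non-zero,
so it is generated by a form $z\,du+uq\,dz$ with $q(P)\neq0$. To get
$\alpha$, divide by the reduced equation of $\pi^{-1}(C)$, which is $u$ in
the first case and $uz$ in the second. The index is given by \eqref{eq:CS}.
\end{proof}

In the same way $\pi^*\cG$ is defined by $\beta=du/u+B\,dz/w$, and
\begin{equation}\label{eq:wedge}
\beta\wedge\alpha=(A-B)\,\frac{du}{u}\wedge\frac{dz}{w}.
\end{equation}
The forms $\alpha$ and $\beta$ vanish nowhere as sections of
$\Omega^1_X(\log H)$, so the foliations determine them up to units. Hence the
local equations $A-B=0$ define an effective divisor $W$ near $\pi^{-1}(0)$.
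Outside $\pi^{-1}(0)$, the form $\beta\wedge\alpha$ is a unit times
$\pi^*(\omega\wedge\eta/fg)$, while $\pi^*(dx\wedge dy/fg)$ generates
$\Omega^2_X(\log H)$. Thus
\begin{equation}\label{eq:W}
W=\widetilde{\mathcal J}_{\cF,\cG}+(\text{an effective divisor supported on }\pi^{-1}(0)).
\end{equation}
For $P\in E$ we set
$$\Delta_E(P)=\cI_P(\pi^*\cG,E)-\cI_P(\pi^*\cF,E).$$

\begin{Proposition}\label{prop:res}
The local forms $(A-B)(0,z)\,dz/w$ glue to a section $\Theta_E$ of
$\Omega^1_E(\log S_E)$, with $\Res_P\Theta_E=\Delta_E(P)$. There is an
isomorphism $\mathcal O_X(W)|_E\simeq\Omega^1_E(\log S_E)$ that sends the
section defining $W$ to $\Theta_E$.
\end{Proposition}

\begin{proof}
The forms $\alpha$ attached to the various points of $E$ all have residue $1$
along $E$. On overlaps they therefore differ by units equal to $1$ on $E$,
and so do the forms $\beta$. By \eqref{eq:wedge}, the transition functions of
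the equations $A-B$ then restrict on $E$ to those of $\Omega^2_X(\log H)|_E$.
The Poincar\'e residue $\frac{du}u\wedge\frac{dz}w\mapsto\frac{dz}w$
identifies this bundle with $\Omega^1_E(\log S_E)$ and takes
$\beta\wedge\alpha$ to $\Theta_E$. The residues of $\Theta_E$ are given by
Lemma~\ref{lem:local}.
\end{proof}

Since $E\simeq\mathbb P^1$, taking degrees gives, for every divisor $E$,
\begin{equation}\label{eq:deg}
W\cdot E=\val(E)-2.
\end{equation}
When $\Theta_E\not\equiv0$, we denote by $o_E(P)\ge 0$ the local intersection
number $(W\cdot E)_P$. It equals $\ord_P\Theta_E+1$ if $P\in S_E$, and
$\ord_P\Theta_E$ otherwise. These numbers are determined by the indices and
the position of the points of $S_E$, because a logarithmic form on
$\mathbb P^1$ is determined by its residues.

\section{Collinear points and divisors}\label{sec:col}

\begin{Definition}\label{def:col}
A point $P\in S_E$ is \emph{collinear} on $E$ if $\Delta_E(P)=0$. The divisor
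$E$ is \emph{collinear} if all the points of $S_E$ are. The set of
non-collinear bifurcation divisors is denoted by $B_N(Z)$.
\end{Definition}

\begin{Lemma}\label{lem:col}
\begin{itemize}
\item[(a)] A point $P\in S_E$ is collinear if and only if $P\in W$. A divisor
$E$ is collinear if and only if $E\subset W$.
\item[(b)] A non-collinear divisor that meets $W$ is a bifurcation divisor.
\item[(c)] The point where $\tilde Z_i$ meets $\pi^{-1}(0)$ is not on $W$.
Hence the geodesic of $Z_i$ ends at a non-collinear divisor.
\item[(d)] The divisors of a dead arc other than its bifurcation divisor are
collinear.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) For $P\in S_E$ we have $\Delta_E(P)=(A-B)(P)$. If all these residues
vanish, then $\Theta_E$ is a holomorphic form on $\mathbb P^1$, so it is zero
and $E\subset W$. The converse is clear.

(b) Such a divisor has $W\cdot E\geq1$, so $\val(E)\ge3$ by \eqref{eq:deg}.

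(c) The point is a crossing of exactly one of $\pi^{-1}(C)$ and
$\pi^{-1}(D)$. By Lemma~\ref{lem:local}, exactly one of the two indices is
non-zero there.

(d) The terminal divisor $F$ has $W\cdot F=-1$, so $F\subset W$. The
preceding divisor then meets $W$. By (b) it lies in $W$ unless it is the
bifurcation divisor, and we continue along the arc.
\end{proof}

\section{Decomposition of the jacobian curve}\label{sec:jac}

Let $E$ be a non-collinear divisor and let $P\in E\cap W$ be different from
the entry of $E$. Note that $E\in B_N(Z)$ by Lemma~\ref{lem:col}(b). Let
$W_P$ be the connected component of the divisor $W$ through $P$, and let
$J_P$ be the part of $\Jac$ whose strict transform lies in $W_P$.

\begin{Lemma}\label{lem:packet}
A branch $\delta$ of $\Jac$ belongs to $J_P$ if and only if $E$ is the last
non-collinear divisor on its geodesic and $\delta$ leaves $E$ at $P$.
Moreover,
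\begin{equation}\label{eq:mult}
\nu_0(J_P)=\sum_{F\subset W_P}m(F)\bigl(\val(F)-2\bigr)
+\sum_{F\text{ non-collinear}}\ \sum_{Q\in F\cap W_P}m(F)\,o_F(Q).
\end{equation}
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:col}(a), $W\cap\pi^{-1}(0)$ consists of the collinear
divisors and finitely many points. Hence $W_P\cap\pi^{-1}(0)=\{P\}\cup T$,
where $T$ is the largest connected union of collinear divisors through $P$
(possibly empty). As $G(Z)$ is a tree and $P$ is not the entry of $E$, the
divisors of $T$ are those $F>E$ for which the path from $E$ to $F$ starts at
$P$ and has only collinear divisors after $E$. A branch $\delta$ is in $J_P$
exactly when $\tilde\delta$ meets $\{P\}\cup T$, and this gives the first
assertion.

Since $E^1\not\subset T$, (G3) and \eqref{eq:W} give
$$\nu_0(J_P)=M\cdot W_P=\sum_F m(F)\,(W_P\cdot F).$$
If $F\subset W_P$, then $W_P\cdot F=W\cdot F=\val(F)-2$. Any other collinear
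divisor is disjoint from $W_P$. For $F$ non-collinear, $W_P\cdot F$ is the
sum of the $o_F(Q)$ over $Q\in F\cap W_P$.
\end{proof}

By (G2), a point $P$ as above is an exit, or lies outside $S_E$, or is the
point where $E$ meets the rest of a dead arc. In the second case $T$ is
empty. In the third, $T$ is the rest of the arc by Lemma~\ref{lem:col}(d),
and all its divisors have valence $2$ except the terminal one. So
\eqref{eq:mult} reads
\begin{equation}\label{eq:two}
\nu_0(J_P)=
\begin{cases}
m(E)\,o_E(P) & \text{if } P\notin S_E,\\
m(E)\,o_E(P)-\un_E & \text{if $P$ is the point of the dead arc.}
\end{cases}
\end{equation}

For $E\in B_N(Z)$, let $J^E_{nc}$ be the union of the $J_P$ over the points
$P\in E\cap W$ that are neither the entry nor an exit. Let $J^E_c$ be the
union of the $J_P$ over the collinear exits $P$ of $E$. Let $J^*$ be the
union of the branches of $\Jac$ whose geodesics contain only collinear
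divisors; it is empty if $E^1$ is non-collinear. Finally, put $\epsilon_E=1$
if $E$ belongs to a dead arc and $\epsilon_E=0$ otherwise.

\begin{Theorem}[{Corral \cite[Theorem 6.4]{Cor}}]\label{th:main}
Let $\cF$ and $\cG$ be non-dicritical generalized curve foliations in $\CC$
with no common separatrix. Then
$$\Jac=J^*\cup\bigcup_{E\in B_N(Z)}J^E,\qquad J^E=J^E_{nc}\cup J^E_c,$$
where no two of the packets $J^*$, $J^E_{nc}$, $J^E_c$ share a branch. For
each $E\in B_N(Z)$ the following properties hold.
\begin{itemize}
\item[(i)] $\nu_0(J^E_{nc})\le \un_En_E(b_E-1)-\epsilon_E\,\un_E$. More
precisely,
\begin{equation}\label{eq:exact}
\nu_0(J^E_{nc})=\un_En_E\Bigl(\val(E)-2-\sum_{P\text{ entry or exit}}o_E(P)\Bigr)
-\epsilon_E\,\un_E .
\end{equation}
\item[(ii)] Let $\delta$ be a branch of $J^E_{nc}$, $i\in I_E$ and
$j\notin I_E$. Then $\cC(\delta,Z_i)=v(E)$ and
$\cC(\delta,Z_j)=\cC(Z_i,Z_j)$.
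\item[(iii)] Let $\delta$ be a branch of $J^E_c$. Then
$\cC(\delta,Z_i)>v(E)$ for some $i\in I_E$. For every such $i$, the geodesic
of $Z_i$ has a first non-collinear bifurcation divisor $E'$ after $E$, and
$\cC(\delta,Z_i)<v(E')$.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $\delta$ be a branch of $\Jac$ that is not in $J^*$. Let $E$ be the last
non-collinear divisor on its geodesic, and $P$ the point at which $\delta$
leaves $E$. This point is not the entry of $E$. It lies on $\tilde\delta$ or
on a collinear divisor, so $P\in W$. By Lemma~\ref{lem:col}(b) we have
$E\in B_N(Z)$. By Lemma~\ref{lem:packet}, $\delta$ belongs to $J_P$ and to no
other $J_{P'}$. This proves the decomposition.

(i) If $E$ belongs to a dead arc, the point where it meets the rest of the
arc is on $W$ by Lemma~\ref{lem:col}(d). Add up \eqref{eq:two} over the
points of $E\cap W$ other than the entry and the exits. Since
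$\sum_{P\in E}o_E(P)=\val(E)-2$ and $m(E)=\un_En_E$, we get \eqref{eq:exact}.
The bound follows from $o_E(P)\ge0$ and $\val(E)\le b_E+1$.

(ii) The branch $\delta$ leaves $E$ at a point that is not an exit, so
$\cC(\delta,Z_i)=v(E)$ by (G1). Again by (G1), $\cC(Z_i,Z_j)<v(E)$. The
ultrametric inequality now gives $\cC(\delta,Z_j)=\cC(Z_i,Z_j)$.

(iii) The branch $\delta$ leaves $E$ at an exit $P\in W$. By (G1), the
$i\in I_E$ with $\cC(\delta,Z_i)>v(E)$ are those for which $Z_i$ leaves $E$
at $P$, so there is at least one. Fix such an $i$. By Lemma~\ref{lem:col}(c),
the geodesic of $Z_i$ continues after $E$ and ends at a non-collinear
divisor. Let $E'$ be its first non-collinear divisor after $E$. The entry of
$E'$ is $P$ or lies on a collinear divisor, so it belongs to $W$. Hence $E'$
is a bifurcation divisor by Lemma~\ref{lem:col}(b). It is not on the geodesic
of $\delta$, where $E$ is the last non-collinear divisor. Therefore
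$\cC(\delta,Z_i)<v(E')$ by (G1).
\end{proof}

By \eqref{eq:exact}, the bound in (i) is attained exactly when $E\ne E^1$ and
the entry and all the exits of $E$ are non-collinear. The multiplicity of
$J^E_c$ is given by \eqref{eq:mult}, whether or not the separatrices are
smooth.

\section{Smooth separatrices and an example}\label{sec:cases}

\subsection{Smooth separatrices}
Assume that all the $Z_i$ are smooth. Then $m(F)=1$ for every $F$ and there
are no dead arcs. On a non-collinear divisor $E$, take an affine coordinate
$z$ with $z=\infty$ at the entry, or at the strict transform of $x=0$ if
$E=E^1$. Then
$$\Theta_E=\mathcal M_E(z)\,dz,\qquad
\mathcal M_E(z)=\sum_{P\text{ exit}}\frac{\Delta_E(P)}{z-z(P)},$$
and $\mathcal M_E$ is the rational function of \cite{Cor}. Let $t_P$ be its
order of vanishing at a finite point $P$ that is not a pole, $t(E)$ the sum
of these orders, and $N(E)$ the number of non-collinear exits. Then
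$o_E(P)=t_P$ at finite points outside $S_E$, and $o_E(P)=t_P+1$ at collinear
exits. At infinity, $o_E=N(E)-t(E)-1$ if $E\neq E^1$, while $o_{E^1}=0$ by
our choice of $x$. So \eqref{eq:two} gives
$$\nu_0(J^E_{nc})=\sum_{P\notin S_E}t_P .$$

Now let $P$ be a collinear exit of $E$. The other non-collinear divisors
$E_1,\dots,E_k$ that meet $W_P$ form the \emph{cover} of $E$ at $P$, and each
of them meets $W_P$ only at its entry. The divisors of $W_P$ form a tree with
$k+1$ outgoing edges and, by Lemma~\ref{lem:col}(c), no arrows. The first sum
in \eqref{eq:mult} is therefore $k-1$. This also holds if the tree is empty,
since then $k=1$. We obtain
$$\nu_0(J_P)=t_P+\sum_{l=1}^k\bigl(N(E_l)-t(E_l)\bigr).$$
These are the multiplicities found in \cite[Theorems 5.7 and 5.8]{Cor}; for
two functions, compare \cite[Theorem C]{KP}.

\subsection{Singular separatrices}
\begin{Example}
Take $\omega=df$ and $\eta=dg$ with
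$$f=(y^2-x^3)(y-x),\qquad g=(y^2-2x^3)(y+x).$$
There are three divisors $E^1<E<F$. The two lines are attached to $E^1$. The
two cusps are attached to $E$, which has $v(E)=3/2$ and $m(E)=2$, and $F$ is
terminal. Both foliations have index $-8/3$ along $E^1$ at $P=E^1\cap E$, so
$P\in W$. Since $W\cdot E^1=1$ and $W\cdot E=2$, we get
$o_{E^1}(P)=o_E(P)=o_E(E\cap F)=1$. Formulas \eqref{eq:mult} and
\eqref{eq:two} give $\nu_0(J^{E^1}_c)=1+2=3$ and $\nu_0(J^E_{nc})=2-1=1$, and
the other packets are empty. Indeed,
$$f_xg_y-f_yg_x=-6y^4+9x^2y^3+21x^3y^2-8x^4y-16x^6$$
has one branch of multiplicity $3$, with $y^3\sim-\frac43x^4$, and one smooth
branch, with $y\sim-2x^2$.
\end{Example}

\appendix
\section{Ramification}

In \cite[Section 6]{Cor}, collinearity is defined by means of a map
$\rho(x,y)=(x^n,y)$ such that $\rho^{-1}Z$ has smooth branches. Each
bifurcation divisor $E$ has associated divisors $\tilde E$ in the resolution
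of $\rho^{-1}Z$. Each $\tilde E$ comes with a finite map $r:\tilde E\to E$:
if a curvette passes through a generic $Q\in\tilde E$, the strict transform
of its image by $\rho$ meets $E$ at $r(Q)$. This map sends the exits of
$\tilde E$ onto those of $E$. An exit $P$ of $E$ is declared collinear when
the indices of $\rho^*\cF$ and $\rho^*\cG$ agree at the exits above $P$, and
$E$ is declared collinear when all its exits are.

\begin{Proposition}
These notions agree with Definition~\ref{def:col}.
\end{Proposition}

\begin{proof}
Near a generic point of any divisor invariant by two foliations, we can
define them by logarithmic forms of residue $1$. The difference of these
forms restricts to a meromorphic form $\Theta$ on the divisor. By
\eqref{eq:CS}, the residues of $\Theta$ are the differences of the indices,
on any blown-up surface where the divisor appears.

The meromorphic lift of $\rho$ to the two resolutions is holomorphic near a
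generic point of $\tilde E$. There it restricts to $r$ and pulls $u$ back to
a unit times the $k$-th power of an equation of $\tilde E$, for some
$k\geq1$. The pull-backs of $\alpha$ and $\beta$ thus have residue $k$, and
$\Theta_{\tilde E}=k^{-1}r^*\Theta_E$. Hence $\Res_Q\Theta_{\tilde E}$ is a
positive multiple of $\Delta_E(r(Q))$, which settles the case of exits.

Suppose that all the exits of $E$ are collinear. The point of a dead arc, if
there is one, is collinear by Lemma~\ref{lem:col}(a) and (d). The entry, if
there is one, is then collinear by the residue theorem. So $E$ is collinear
in the sense of Definition~\ref{def:col}. The converse is immediate.
\end{proof}

The packets agree as well. By (G1) and Lemma~\ref{lem:packet}, a branch
$\delta$ is in our $J^E$ when $E$ is the last element of $B_N(Z)$ such that
$\cC(\delta,Z_i)\ge v(E)$ for $i\in I_E$. It is in $J^E_{nc}$ when all these
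inequalities are equalities. The construction in \cite{Cor} applies the same
rule to the branches of $\rho^{-1}\delta$, and $\rho$ multiplies by $n$ both
the values $v(E)$ and the orders of differences of Puiseux series.

\end{document}
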